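\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,natbib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\hulc}{\textsc{HulC}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcounter{remctr}
\numberwithin{remctr}{section}
\newenvironment{rem}{\vskip1mm\indent\refstepcounter{remctr}\textbf{Remark \theremctr}\ }{\hfill$\diamond$\par}
\title{\bf Only Normal Sampling Distributions\\ Can Be Estimated Uniformly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
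\maketitle

\begin{abstract}
The bootstrap, subsampling and their many repairs form confidence intervals by estimating the sampling distribution of an estimator. We show that, in nonparametric models, this can succeed uniformly only in the normal case. Take an arbitrary functional, an arbitrary estimator of it, and any normalization under which bootstrap replicates are tight. If \emph{some} procedure estimates the law of the normalized error uniformly over a model containing typical empirical measures and small trimmings of them, then the plug-in estimator of the functional is asymptotically normal. We assume no smoothness, moments or stability, and no limiting distribution. Under uniform tightness, and for polynomial rates slower than $n$, the plug-in estimator is also asymptotically linear, and nondegenerate limits at exponents below $1/2$ are excluded. For estimators whose limits are functions of limits of sums, the failure already occurs under contiguous alternatives with density ratios arbitrarily close to one. Finally, uniform limit laws of plug-in estimators in such models are centered normal, so the \hulc\ of Kuchibhotla, Balakrishnan and Wasserman is uniformly exact wherever a nondegenerate limit law holds uniformly. Its strategy of not estimating the sampling distribution is unavoidable outside the normal case.
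\end{abstract}

\section{Introduction}\label{sec:intro}
A point estimate is usually turned into a confidence interval by estimating the distribution of its error. When that distribution is close to normal, a standard error or the bootstrap will typically do. When it is not, as for boundary parameters, degenerate $U$-statistics, extremes and cube-root estimators, the standard advice is to use a more robust estimator of the distribution, such as subsampling~\citep{politis1994} or the $m$ out of $n$ bootstrap~\citep{bickel1997}. These methods are consistent at each fixed distribution of the data. A guarantee for a given large sample size, however, requires consistency that is \emph{uniform} over the model~\citep{romano2012}.

\citet{hulc} proposed a different route. Their \hulc\ reports the range of a few estimates computed on disjoint batches, and uses only the median bias of the estimator. They close by singling out uniform coverage as an open problem, particularly in irregular problems whose rates and limit laws change with the parameter. In later work they show that uniformly valid intervals exist exactly when median regular estimators do~\citep{medianreg}. This leaves a basic question. Is it merely convenient to avoid estimating the sampling distribution, or is it necessary? Could a better resampling scheme estimate non-normal sampling distributions uniformly?

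In this paper we show that no scheme can. The obstruction is non-normality itself, and it does not depend on the form of the estimator, on its rate of convergence, or on the method used to estimate its distribution.

Impossibility results of this kind are known for particular structures. The closest are those of \citet{leeb2006} for post-model-selection estimators and \citet{potscher2009} for thresholding estimators. \citet{andrews2010} exhibit the failure of uniformity for subsampling. In Gaussian shift limit experiments, the convolution theorem~\citep{hajek1970} and the work of \citet{vaart1991}, \citet{beran1997} and \citet{hirano2012} connect regularity with differentiability, and \citet{kasy2019} gives necessary conditions for a uniform delta method. \citet{pfanzagl2000} proves that locally uniform convergence is impossible in a range of problems with rates slower than $\sqrt n$. For the bootstrap alone, normality is known to be necessary for linear statistics~\citep{gine1989,mammen1992}, and differentiability is necessary among directionally differentiable functionals~\citep{dumbgen1993,fang2019}. \citet{austern2020} study the bootstrap beyond normality and prove an impossibility result for estimators that are sensitive to small perturbations. Each of these works starts from a specified method, expansion, family of alternatives or limit experiment. Our main theorem uses none of these, and to our knowledge it is the first to derive normality from uniform estimability for arbitrary functionals.

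The proofs use several familiar ideas. Analytic continuation in a local parameter is a standard route to the convolution theorem and is the device of \citet{hirano2012}. Comparing a product measure with a mixture through their chi-square divergence is Ingster's method~\citep{ingster2003}. That a Hessian with small operator norm produces normality is the principle behind second order Poincar\'e inequalities~\citep{chatterjee2009}, and our covariance interpolation is related to that of \citet{chatterjee2008}. Using Hoeffding's decomposition to study the bootstrap is an idea of van Zwet; see~\citet{bickel1997}. The new step is to obtain such a Hessian bound, for a statistic with no regularity at all, from the mere existence of a good estimator of its law.

The article is arranged as follows. Section~\ref{sec:main} states the three impossibility theorems. Section~\ref{sec:hulc} draws the comparison with the \hulc. Section~\ref{sec:applications} treats examples, and Section~\ref{sec:conclusions} lists what remains open. The supplement contains all proofs; its sections and equations carry the prefixes ``S.'' and ``E.''.

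\section{Uniform estimability forces normality}\label{sec:main}
We begin with a short guide to the results.
\begin{enumerate}
\item Theorem~\ref{thm:main} is the main result. For any functional and any rate, uniform estimability of the sampling distribution implies asymptotic normality of the plug-in estimator.
\item Theorem~\ref{thm:linear} adds asymptotic linearity, and excludes slow rates, when the errors are uniformly tight.
\item Theorem~\ref{thm:local} covers a narrower class of estimators, which need not be plug-in estimators, and locates the failure among contiguous alternatives.
\end{enumerate}

Let $X_1,\ldots,X_n$ be i.i.d.\ from $P$ on a measurable space $\mathcal X$, with empirical measure $\hP_n$. Let $\theta(\cdot)$ be a real functional, defined at every distribution that appears below, such that the \emph{plug-in estimator} $\theta(\hP_n)$ is measurable. Let $\hth_n$ be any estimator, possibly randomized, and let $r_n>0$. Write
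\[
J_n(Q):=\text{the law of }r_n\{\hth_n-\theta(Q)\}\text{ when the data are i.i.d.\ from }Q,
\]
and let $\varphi_n(t;Q)$ be its characteristic function. Let $d$ be the bounded Lipschitz distance between laws on $\R$. We call $J_n$ \textbf{uniformly estimable} on a model $\cP_n$ if some, possibly randomized, estimator $\hJ_n$ based on the $n$ observations satisfies
\begin{equation}\label{eq:estimable}
\sup_{Q\in\cP_n}\E_Q\, d\bigl(\hJ_n,J_n(Q)\bigr)\to0 .
\end{equation}
The estimator $\hJ_n$ may use full knowledge of $\theta$, $\hth_n$, $r_n$ and $\cP_n$. For uniformly tight laws, \eqref{eq:estimable} is weaker than uniform consistency in Kolmogorov distance. Point masses count as normal laws. Unless we say otherwise, $\mathcal X$, $P$ and $\theta$ may change with $n$.

\subsection{Arbitrary functionals}
Some condition on the model is needed: in the family $U[0,\theta]$, the sample maximum has a non-normal law that is easy to estimate. We ask that the model be nonparametric, in the sense that it contains typical samples after a little trimming.

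For $y\in\mathcal X^n$ and nonzero $w\in[0,1]^n$, put $Q_{y,w}=\sum_iw_i\delta_{y_i}/\sum_iw_i$. For $K\subseteq\{1,\ldots,n\}$, say that $(y,K)$ is \emph{covered} if $|K|\le2\sqrt n$ and $Q_{y,w}\in\cP_n$ for every $w\in[0,1]^n$ that vanishes on $K$ and equals one off $K$, except possibly at a single index outside $K$. For $q\in[0,1]^n$, let $K_q$ contain each $j$ independently with probability $q_j$.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} There are measurable sets $A_n$ with $P^n(A_n)\to1$ such that $\PP\{(y,K_q)\text{ is covered}\}\to1$, uniformly over $y\in A_n$ and $q\in[0,1]^n$ with $\|q\|_2\le1$.
\item\label{A2} If $\hth^*_1,\hth^*_2$ are the values of $\hth_n$ on two conditionally independent samples of size $n$ from $\hP_n$, then $r_n(\hth_1^*-\hth_2^*)=O_P(1)$.
\end{enumerate}
Since $|K_q|$ has mean and variance at most $\sqrt n$, assumption~\ref{A1} follows from the simpler condition
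\begin{equation}\label{eq:full}
\cP_n\supseteq\bigl\{Q:\ Q\le(1+3/\sqrt n)\hP_n\bigr\}\quad\text{with probability tending to one.}
\end{equation}
On the real line, \eqref{eq:full} holds for Kolmogorov balls around $P$ of radius $M_n/\sqrt n$ with $M_n\to\infty$. It also holds for the usual models defined by a moment bound of order at least two and a lower bound on the variance, when $P$ satisfies the bounds strictly. Assumption~\ref{A2} only ties $r_n$ to the estimator. It does not ask the bootstrap to be consistent, or even correctly centered.

\begin{thm}\label{thm:main}
Assume~\ref{A1} and~\ref{A2}, and let $m_n$ be a median of $r_n\theta(\hP_n)$. If $J_n$ is uniformly estimable on $\cP_n$, then $r_n\theta(\hP_n)-m_n$ is tight and each of its subsequential limit laws is normal.
\end{thm}

In particular, suppose a plug-in estimator has a non-normal limit at $P$ and tight bootstrap replicates. Then no procedure estimates its law uniformly on any model satisfying~\ref{A1}.

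The proof, in Section~\ref{sec:proof-main}, runs as follows. Uniform estimability first makes $\varphi_n(t;\hP_n)$ asymptotically non-random. Up to a constant factor, $\exp\{itr_n\theta(\hP_n)\}$ is then a bootstrap average, and such an average is an entire function of the weights on the observations. Its modulus cannot change under perturbations that the data cannot detect. A zero-free entire function with the resulting growth is a pure exponential. This shows that no single observation matters and that the jackknife Hessian of the phase vanishes in operator norm. These two facts lead to the identity $\chi(2t)=\chi(t)^2|\chi(t)|^2$ for any limiting characteristic function $\chi$, which only normal laws satisfy.

\begin{rem}
The hypothesis concerns an arbitrary $\hth_n$, while the conclusion concerns $\theta(\hP_n)$. This is the right form of the statement, because adding independent noise to $\hth_n$ can destroy normality without affecting estimability. The theorem says that if the plug-in estimator is non-normal at the scale $1/r_n$, then no estimator satisfying~\ref{A2} has a uniformly estimable law.
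\end{rem}
\begin{rem}
Assumption~\ref{A1} involves only random trimming so that regular problems are not ruled out. Consider the sample median at a law with a continuous positive density. A window of width $O(n^{-1/2})$ around the median loses only $O_P(n^{1/4})$ of its roughly $\sqrt n$ points, so the usual normal limit is undisturbed.

The discreteness of the alternatives is also inessential for continuous functionals. Suppose $\mathcal X=\R^k$, $\hth_n=\theta(\hP_n)$, and $\theta$ is weakly continuous on the laws carried by any compact set. We may take $A_n$ compact. Convolving each $Q_{y,w}$ with a sufficiently narrow, compactly supported smooth kernel then changes $J_n$ by $o(1)$ uniformly, and the convolution can be simulated by adding noise to the data. Thus Theorem~\ref{thm:main} also applies to models containing only these smoothed laws.
\end{rem}

\subsection{Rates of convergence and linearity}
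With a fixed model we can compare different sample sizes. Assume that the errors are uniformly tight:
\begin{equation}\label{eq:tight}
\lim_{M\to\infty}\limsup_{n\to\infty}\sup_{Q\in\cP}J_n(Q)\bigl([-M,M]^c\bigr)=0 .
\end{equation}
The next result is proved in Section~\ref{sec:proof-linear}.
\begin{thm}\label{thm:linear}
Let $P$, $\theta$ and $\cP_n=\cP$ be fixed. Assume~\ref{A1} and~\eqref{eq:tight}, and let $r_n$ be regularly varying with index $a\in(0,1)$. If $J_n$ is uniformly estimable on $\cP$, then there are functions $\psi_n$ such that
\[
r_n\theta(\hP_n)=\sum_{i=1}^n\psi_n(X_i)+o_P(1).
\]
If $a<1/2$, then $r_n\theta(\hP_n)-m_n=o_P(1)$.
\end{thm}
For $a<1/2$, therefore, even a nondegenerate \emph{normal} limit of the plug-in estimator is incompatible with uniform estimability.

\subsection{Contiguous alternatives}
Most known limit laws are obtained by applying a map to Gaussian or Poisson limits of sums. For such estimators the failure occurs much closer to $P$. Call $L_n=\sum_{i=1}^nf_n(X_i)-b_n$ a \emph{linear statistic}, for any real measurable $f_n$ and constants $b_n$. Put $T_n=r_n\{\hth_n-\theta(P)\}$.
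\begin{enumerate}[label=\textbf{(A\arabic*)}]
\setcounter{enumi}{2}
\item\label{A3} There are linear statistics $L_n^{(1)},L_n^{(2)},\ldots$ such that $(T_n,L_n^{(1)},L_n^{(2)},\ldots)$ converges in distribution under $P$ to $(T,L^{(1)},L^{(2)},\ldots)$, and $T$ is a measurable function of $(L^{(k)})_{k\ge1}$.
\end{enumerate}
For $\varepsilon\in(0,1)$ define
\[
\cN_n(\varepsilon):=\bigl\{Q:\ dQ/dP=1+h,\ \sup|h|\le\varepsilon,\ nPh^2\le\varepsilon^2\bigr\}.
\]
\begin{thm}\label{thm:local}
Assume~\ref{A3} and suppose that $T$ is not normal. For every $\varepsilon\in(0,1)$ there are $\delta>0$ and $Q_n\in\cN_n(\varepsilon)$ with $d(J_n(Q_n),J_n(P))\ge3\delta$ for all large $n$. Consequently,
\[
\liminf_{n\to\infty}\,\inf_{\hJ_n}\,\sup_{Q\in\cN_n(\varepsilon)}\PP_Q\bigl\{d(\hJ_n,J_n(Q))>\delta\bigr\}\ \ge\ \frac{1-\varepsilon}{2}.
\]
If $\hJ_n$ is consistent at $P$, then $\PP_{Q_n}\{d(\hJ_n,J_n(Q_n))>\delta\}\to1$.
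\end{thm}
The proof is in Section~\ref{sec:proof-local}. When all the sums are asymptotically Gaussian, this is essentially the Gaussian shift theory cited in Section~\ref{sec:intro}. The theorem treats Gaussian, Poisson and stable limits, and combinations of them, by one argument.

\begin{rem}\label{rem:undercover}
The failure produces undercoverage. Suppose the distribution function $F$ of $T$ is continuous and strictly increasing on $\{0<F<1\}$. By Helly's theorem, along a subsequence the distribution functions of $J_n(Q_n)$ converge to a monotone function $G$, and $G(x)\ne F(x)$ at some continuity point $x$ of $G$ with $0<F(x)<1$. Let $\widehat c_n$ be the $F(x)$-quantile of any $\hJ_n$ that is consistent at $P$. Then $\widehat c_n\to x$ in probability under $P$, and by contiguity also under $Q_n$. The intervals $[\hth_n-\widehat c_n/r_n,\infty)$ and $(-\infty,\hth_n-\widehat c_n/r_n]$ have nominal levels $F(x)$ and $1-F(x)$. Their coverages under $Q_n$ tend to $G(x)$ and $1-G(x)$, so one of them undercovers.
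\end{rem}

\section{Comparison with the \hulc}\label{sec:hulc}
With median bias parameter $\Delta=0$, the \hulc\ splits the data into $B^*$ batches of nearly equal size and reports the range of the batch estimates. Here $B^*$ is bounded, independent of the data, and satisfies $\E[2^{1-B^*}]=\alpha$. Uniform coverage is traditionally derived from a limit theorem that holds uniformly over the model. The following result, proved in Section~\ref{sec:proof-uniform}, identifies the possible limits.

\begin{thm}\label{thm:uniform}
Let $\theta$ and $\cP$ be fixed, let $\hth_n=\theta(\hP_n)$, and let $r_n\to\infty$. Suppose that $\sup_{Q\in\cP}d(J_n(Q),J(Q))\to0$ for a tight family of laws $\{J(Q):Q\in\cP\}$. Then $J(P)=N(0,\sigma^2(P))$ for every $P\in\cP$ at which~\eqref{eq:full} holds. For each $\sigma_0>0$, the coverage of the \hulc\ with $\Delta=0$ tends to $1-\alpha$ uniformly over all such $P$ with $\sigma(P)\ge\sigma_0$.
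\end{thm}

The \hulc\ is also uniformly valid in problems where no method can estimate the sampling distribution. Take $\theta(Q)=\max\{\int x\,dQ,0\}$ on the laws whose standardized third absolute moment is at most a given constant. By monotonicity and the Berry--Esseen bound, the median bias of the plug-in estimator tends to zero uniformly, so the \hulc\ is uniformly valid~\citep[Section 3.7]{hulc}. At a mean zero law satisfying the moment bound strictly, the limit is the positive part of a normal variable, and Theorems~\ref{thm:main} and~\ref{thm:local} both apply.

\section{Applications to non-standard problems}\label{sec:applications}
The first three groups of examples are among those considered by \citet{hulc}. In each, one only has to recognize that a known limit is not normal.

\subsection{Squared mean and heavy-tailed mean}
If $P$ has mean zero and variance $\sigma^2\in(0,\infty)$, then $n$ times the $U$-statistic for the squared mean converges to $\sigma^2(Z^2-1)$. Here $\sigma Z$ is the limit of the normalized sum, so~\ref{A3} holds. If $P$ is in the domain of attraction of a stable law with index in $(1,2)$, then the normalized error of the sample mean is itself a linear statistic. Theorem~\ref{thm:local} applies in both cases.

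\subsection{Uniform model}
For $P=U[0,\theta_0]$, let the $L_n^{(k)}$ count the observations in $(\theta_0-s/n,\theta_0]$ for rational $s>0$. Their limits determine a Poisson process, and hence the exponential limit of the sample maximum. By Theorem~\ref{thm:local}, uniformity is lost under arbitrarily small relative changes in the density. This does not conflict with estimability inside the parametric family.

\subsection{Cube-root estimators}
The Grenander estimator at a point and one-dimensional cube-root $M$-estimators converge, under standard conditions, to a multiple of the maximizer of Brownian motion with parabolic drift~\citep{kim1990}. The values of the localized empirical process at rational points are linear statistics whose limits determine this maximizer. Its law is not normal, since its tails are lighter than Gaussian~\citep{groeneboom1989}. Theorem~\ref{thm:local} applies. Note that its alternatives are nonparametric and need not respect a shape constraint.

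\subsection{A functional beyond the reach of contiguity}
The alternatives in Theorem~\ref{thm:main} cannot be replaced by those of Theorem~\ref{thm:local}. Let $P=U[0,1]$. Define
\[
\theta(Q)=\int x\,dQ+\Bigl(\sum_xQ\{x\}^2\Bigr)^{1/2}\cos\Bigl(2\pi\sum_{x:\,Q\{x\}>0}x\Bigr)
\]
for finitely supported $Q$, and $\theta(Q)=\int x\,dQ$ otherwise. For $Q\in\cN_n(\varepsilon)$,
\[
\sqrt n\{\theta(\hP_n)-\theta(Q)\}=\sqrt n\Bigl(\bar X_n-\int x\,dQ\Bigr)+\cos\Bigl(2\pi\sum_iX_i\Bigr).
\]
For each integer $k\ne0$ and real $s$, we have $\int\exp\{i(2\pi k+s/\sqrt n)x\}\,dQ\to0$ uniformly in $Q$. So the two terms are asymptotically independent, and their sum converges to the same non-normal law uniformly on $\cN_n(\varepsilon)$. The estimator is therefore regular in the classical sense. Nevertheless~\ref{A2} holds, and by Theorem~\ref{thm:main} its law is not uniformly estimable on any model satisfying~\ref{A1}.

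\section{Conclusions and Future Directions}\label{sec:conclusions}
In nonparametric models, uniform estimation of the sampling distribution of a plug-in estimator is confined to the normal case. The known failures of resampling at irregular points are instances of one phenomenon, and no better resampling scheme will remove them. Uniform inference with a non-normal estimator has to use less than its full distribution, as the \hulc, conservative critical values and test inversion do.

Our results settle the negative side of the uniformity question. They do not construct short uniformly valid intervals for every irregular problem. They also concern the whole law, so they do not decide when a single feature of it can be estimated uniformly, such as the median bias required by the \textsc{Adaptive HulC}. Finally, the proof of Theorem~\ref{thm:main} uses compactness. It would be useful to have an explicit lower bound on the minimax risk in terms of the distance from normality.

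\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{E.\arabic{equation}}
\begin{center}
\Large\bf Supplement to\\ ``Only Normal Sampling Distributions Can Be Estimated Uniformly''
\end{center}

\section{Auxiliary lemmas}\label{sec:lemmas}
For complex $Z$, write $\Var Z=\E|Z-\E Z|^2$. We use the Efron--Stein inequality in the following form~\citep[Section 3.1]{blm2013}. If $Z$ is a function of independent variables $Y_1,\ldots,Y_n$, and $Z^{(k)}$ is any square integrable function of the variables other than $Y_k$, then $\Var Z\le\sum_k\E|Z-Z^{(k)}|^2$.

Let $\widehat\varphi_n(t)$ be the characteristic function of $\hJ_n$. Since $e^{itx}$ is bounded and Lipschitz, \eqref{eq:estimable} implies that for every $t$,
\begin{equation}\label{eq:cf}
\sup_{Q\in\cP_n}\E_Q|\widehat\varphi_n(t)-\varphi_n(t;Q)|^2\to0 .
\end{equation}

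\begin{lem}\label{lem:entire}
Let $W_{n1},\ldots,W_{nn}$ be independent centered vectors in $\R^k$ with $\|W_{nj}\|\le C$ and $\sum_j\E\|W_{nj}\|^2\le C$. Let $g_n$ be a complex random variable with $|g_n|\le1$, and put
\[
f_n(z)=\E\Bigl[g_n\prod_{j=1}^n(1+z^\top W_{nj})\Bigr],\qquad z\in\C^k.
\]
Suppose that, for some $\delta>0$, $|f_n(x)|-|f_n(0)|\to0$ for each $x\in[0,\delta]^k$. Then every subsequence has a further subsequence along which $f_n(z)\to c\,e^{i\beta^\top z}$ locally uniformly, for some $c\in\C$ and $\beta\in\R^k$.
\end{lem}
\begin{proof}
The inequality $|1+w|\le1+\RE w+|w|^2/2$ gives $|f_n(z)|\le\exp(C\|z\|^2/2)$. By Montel's theorem, a subsequence converges locally uniformly to an entire function $f$. Put $c=f(0)$. Then $|f|=|c|$ on $[0,\delta]^k$. If $c=0$, then $f\equiv0$ and we are done, so assume $c\neq0$.

First let $k=1$. The identity $f(z)\overline{f(\bar z)}=|c|^2$ extends from $[0,\delta]$ to $\C$. Hence $f$ has no zeros and has constant modulus on $\R$. Since its order is at most two, Hadamard's factorization theorem gives $f(z)=c\exp\{i(\beta z+Bz^2)\}$ with $\beta,B\in\R$. To see that $B=0$, define
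\[
\kappa_z(s)=\frac{|1+zs|-1-s\RE z}{s^2}\quad(s\ne0),\qquad\kappa_z(0)=\frac{(\IM z)^2}{2}.
\]
This is continuous in $s$ and satisfies $0\le\kappa_z(s)\le\min\{|z|^2/2,\,2|z|/|s|\}$. The measures $\nu_n(\cdot)=\sum_j\E[W_{nj}^2\mathbf 1\{W_{nj}\in\cdot\}]$ on $[-C,C]$ have mass at most $C$, so they converge weakly to some $\nu$ along a further subsequence. By independence, $|f_n(z)|\le\exp\int\kappa_z\,d\nu_n$, and so $\log|f(z)|\le\int\kappa_z\,d\nu$. Apply this at $Rz$, where $z=x+iy$, and divide by $R^2$. Since $\kappa_{Rz}(s)/R^2=\kappa_z(Rs)$, dominated convergence as $R\to\infty$ gives
\[
-2Bxy\le\nu(\{0\})\,y^2/2\qquad\text{for all }x,y\in\R .
\]
Thus $B=0$.

For general $k$, apply the case $k=1$ to $z\mapsto f_n(zx)$ for each $x\in[0,1]^k$. This gives $f(x)=c\exp\{i\beta(x)\}$ with $\beta(x)=x^\top\nabla f(0)/(ic)$ real. So $\beta(\cdot)$ is a real linear form, and the identity theorem extends the formula to $\C^k$.
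\end{proof}

\begin{lem}\label{lem:normal}
If a characteristic function satisfies $\chi(2t)=\chi(t)^2|\chi(t)|^2$ for all $t$ in a neighborhood of zero, then it belongs to a normal law.
\end{lem}
\begin{proof}
Iteration gives $\chi(t)=\chi(t/2^k)^{2^k}|\chi(t/2^k)|^{4^k-2^k}$ for small $t$. Fix a small $t\ne0$ with $\chi(t)\ne0$. Then $4^k\{1-|\chi(t/2^k)|^2\}\le-\log|\chi(t)|^2$ for every $k$. By Fatou's lemma the symmetrized law has a finite second moment, and hence so does the law itself. Let $\mu$ and $\sigma^2$ be its mean and variance. Letting $k\to\infty$ gives $\chi(t)=\exp(i\mu t-\sigma^2t^2/2)$ near zero. The law therefore has the moments of $N(\mu,\sigma^2)$, which determine it.
\end{proof}

\begin{lem}\label{lem:nonrandom}
Assume~\eqref{eq:cf}. Let $N\ge n\to\infty$, and suppose that the empirical measure $\hP_N$ of an i.i.d.\ sample of size $N$ belongs to $\cP_n$ with probability tending to one. Then $\Var\varphi_n(t;\hP_N)\to0$ for every $t$.
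\end{lem}
\begin{proof}
Let $X=(X_1,\ldots,X_N)$ and $f(X)=\varphi_n(t;\hP_N)$. Draw $n$ indices uniformly with replacement, let $S$ be the set of indices drawn, and compute $\widehat\varphi_n(t)$ on the corresponding observations. By~\eqref{eq:cf}, $\E|\widehat\varphi_n(t)-f(X)|^2\to0$. Let $\widetilde X$ agree with $X$ on $S$ and consist of fresh observations elsewhere. The pairs $(X,\widehat\varphi_n(t))$ and $(\widetilde X,\widehat\varphi_n(t))$ have the same law, so $\E|f(X)-f(\widetilde X)|^2\to0$. In terms of the Hoeffding decomposition $f=\sum_Uf_U$, over $U\subseteq\{1,\ldots,N\}$,
\[
\E|f(X)-f(\widetilde X)|^2=2\sum_{U\ne\emptyset}\PP(U\not\subseteq S)\,\E|f_U|^2\ \ge\ 2(1-1/N)^n\Var f\ \ge\ \tfrac12\Var f
\]
for $n\ge2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}
Write $V_n=r_n\theta(\hP_n)$ and $\chi_n(t)=\E e^{itV_n}$. Taking $q=0$ in~\ref{A1} shows that, for large $n$, the pair $(y,\emptyset)$ is covered for every $y\in A_n$. Fix $t\in\R$, and put $v=e^2-1$.

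\paragraph{Step 1: a smooth surrogate.}
Given $y\in\mathcal X^n$ and $w\in[0,1]^n$, let $N_j\sim\mathrm{Poisson}(2w_j)$ be independent. Form a pool with $N_j$ copies of $y_j$ for each $j$. If the pool has at least $n$ members, select $n$ of them at random, without replacement and in random order. Given the size of the pool, this is an i.i.d.\ sample from $Q_{y,w}$. Let $g$ be the conditional expectation, given $(N_j)_j$, of $\exp(itr_n\hth_n)$ computed on this sample. Let $R$ be $|\widehat\varphi_n(t)|$ computed on the same sample. If the pool is too small, set $g=R=0$. The rules that produce $g$ and $R$ from $y$ and $(N_j)_j$ do not involve $w$. Define
\begin{equation}\label{eq:F}
F(y,w):=\E g=\PP\Bigl(\sum_jN_j\ge n\Bigr)\,e^{itr_n\theta(Q_{y,w})}\varphi_n(t;Q_{y,w}).
\end{equation}
The definition as $\E g$ makes sense for every $(y,w)$, and it does not depend on $y_j$ when $w_j=0$.

The weights that arise from covered pairs have $\sum_jw_j\ge n-2\sqrt n-1$. For them the probability in~\eqref{eq:F} tends to one uniformly. So by~\eqref{eq:cf} there is a sequence $\gamma_n\to0$ with
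\begin{equation}\label{eq:R}
\E\bigl|R-|F(y,w)|\bigr|^2\le\gamma_n^2\qquad\text{for all $(y,w)$ arising from covered pairs.}
\end{equation}

Write $F_K=F_K(y)$ for the value of $F(y,w)$ when $w$ is zero on $K$ and one elsewhere, and abbreviate $F=F_\emptyset$. Let $\E_0$ denote expectation under $w=(1,\ldots,1)$. The variables $\zeta_j=e^2\mathbf 1\{N_j=0\}-1$ are independent under $\E_0$, with mean zero and variance $v$. Multiplication by $1+\zeta_j$ conditions on $N_j=0$, so $F_K=\E_0[g\prod_{j\in K}(1+\zeta_j)]$. Define the vector $a=a(y)$ and the symmetric matrix $H=H(y)$ with zero diagonal by
\[
a_j=F_{\{j\}}-F=\E_0[g\zeta_j],\qquad H_{jk}=F_{\{j,k\}}-F_{\{j\}}-F_{\{k\}}+F=\E_0[g\zeta_j\zeta_k]\quad(j\ne k).
\]
Bessel's inequality gives, for every $y$ and $K$,
\begin{equation}\label{eq:bessel}
\|a\|_2^2\le v(1-|F|^2),\qquad\|H\|_{\rm HS}^2\le2v^2,\qquad\sum_{j\notin K}|F_{K\cup\{j\}}-F_K|^2\le v .
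\end{equation}
For the last bound, apply Bessel's inequality under the law with the weights in $K$ set to zero.

Finally, let $X=(X_1,\ldots,X_n)$ and $\phi_n=\phi_n(t):=\E\varphi_n(t;\hP_n)$. By Lemma~\ref{lem:nonrandom} and~\eqref{eq:F},
\begin{equation}\label{eq:approx}
F(X)=\phi_n\,e^{itV_n}+o_{L^2}(1).
\end{equation}

\paragraph{Step 2: tightness.}
Since $F_{\{j\}}(X)$ does not depend on $X_j$, the Efron--Stein inequality and~\eqref{eq:bessel} give $\Var F(X)\le v\{1-\E|F(X)|^2\}$. With~\eqref{eq:approx}, this reads
\[
|\phi_n(t)|^2\{1-|\chi_n(t)|^2\}\le v\{1-|\phi_n(t)|^2\}+o(1).
\]
Lemma~\ref{lem:nonrandom} also gives $|\phi_n(t)|^2=\E\cos\{tr_n(\hth_1^*-\hth_2^*)\}+o(1)$. By~\ref{A2}, there is $t_0>0$ such that $\liminf_n|\phi_n(t)|^2\ge1/2$ for $|t|\le t_0$, and
\[
\lim_{t\to0}\limsup_{n\to\infty}\{1-|\chi_n(t)|^2\}=0 .
\]
If $V_n'$ is an independent copy of $V_n$, then $\PP(|V_n-V_n'|\ge2/s)\le s^{-1}\int_{-s}^s\{1-|\chi_n(t)|^2\}\,dt$. By Fatou's lemma, $V_n-V_n'$ is tight, and hence so is $V_n-m_n$. From now on, fix $|t|\le t_0$.

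\paragraph{Step 3: no single observation matters.}
We claim that
\begin{equation}\label{eq:nojump}
\sup\bigl\{|F_{K\cup\{j\}}(y)-F_K(y)|:\ (y,K)\text{ covered},\ j\notin K\bigr\}\to0 .
\end{equation}
Take any sequence of such triples $(y,K,j)$. Let $f_n(s)$ be the value of $F(y,w)$ when $w_j=s$ and the other weights are zero on $K$ and one off $K$. Then
\[
f_n(s)=\sum_{\ell\ge0}e^{-2s}\frac{(2s)^\ell}{\ell!}\,\E[g\mid N_j=\ell]
\]
extends to an entire function with $|f_n(s)|\le\exp(2|s|-2\RE s)$. For $s\in[0,1]$, the law of the counts under $w_j=s$ has density at most $e^2$ with respect to their law under $w_j=1$. Hence~\eqref{eq:R} gives $\bigl||f_n(s)|-|f_n(1)|\bigr|\le(1+e^2)\gamma_n$.

Any subsequential limit $f$ is therefore an entire function of exponential type with constant modulus on $[0,1]$. As in the proof of Lemma~\ref{lem:entire}, either $f\equiv0$ or $f$ has no zeros. In the second case $f(s)=ce^{i\beta s}$ with $c\neq0$ and $\beta$ real. The growth bound at $s=x+iu$ then reads
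\[
|c|e^{-\beta u}\le\exp\bigl\{2\sqrt{x^2+u^2}-2x\bigr\}.
\]
Letting $x\to+\infty$ shows that $|c|e^{-\beta u}\le1$ for every real $u$, so $\beta=0$. In both cases $f(0)=f(1)$, which proves~\eqref{eq:nojump}.

\paragraph{Step 4: the Hessian of the phase vanishes.}
We claim that, uniformly over $y\in A_n$,
\begin{equation}\label{eq:hessian}
\|a\|_\infty\to0,\qquad\|\RE(\bar Fa)\|_2\to0,\qquad\|FH-aa^\top\|_{\rm op}\to0 .
\end{equation}
The first statement is~\eqref{eq:nojump} with $K=\emptyset$. For the others, let $y\in A_n$, let $q\in[0,1]^n$ with $\|q\|_2\le1$, and write $K=K_q$. All the limits in this step are uniform in $(y,q)$. Put
\[
\Phi(q):=\E F_K=\E_0\Bigl[g\prod_j(1+q_j\zeta_j)\Bigr].
\]

First, $F_K$ is concentrated. The Efron--Stein inequality for the indicators of $K$, followed by Cauchy--Schwarz and~\eqref{eq:bessel}, gives
\begin{align*}
\Var F_K&\le\sum_jq_j(1-q_j)\,\E|F_{K\cup\{j\}}-F_{K\setminus\{j\}}|^2
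=\E\sum_{j\notin K}q_j|F_{K\cup\{j\}}-F_K|^2\\
&\le\sqrt v\;\E\max_{j\notin K}|F_{K\cup\{j\}}-F_K| .
\end{align*}
The right side tends to zero by~\ref{A1} and~\eqref{eq:nojump}.

Second, the random deletion cannot be detected. Draw $K$, and then draw the counts with the weights in $K$ set to zero. The marginal law of the counts has density $\prod_j(1+q_j\zeta_j)$ with respect to their law under $\E_0$. The second moment of this density is $\prod_j(1+vq_j^2)\le e^v$. By~\eqref{eq:R} and Cauchy--Schwarz,
\[
\E\bigl||F_K|-|F|\bigr|\le\E\bigl|R-|F_K|\bigr|+\E\bigl|R-|F|\bigr|\le\gamma_n+\PP\{(y,K)\text{ is not covered}\}+e^{v/2}\gamma_n\to0 .
\]
Together, these two bounds show that $|\Phi(q)|-|F|\to0$.

Now take any sequence of pairs $(y,q)$, and apply Lemma~\ref{lem:entire} with $k=1$ and $W_{nj}=q_j\zeta_j$. Its hypothesis holds because $xq$ is admissible for every $x\in[0,1]$. The function $f_n(z)=\Phi(zq)$ has
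\[
f_n(0)=F,\qquad f_n'(0)=q^\top a,\qquad f_n''(0)=q^\top Hq .
\]
Every limit $f(z)=ce^{i\beta z}$ satisfies $\RE\{\overline{f(0)}f'(0)\}=0$ and $f(0)f''(0)=f'(0)^2$. Hence $q^\top\RE(\bar Fa)\to0$ and $q^\top Mq\to0$, where $M=FH-aa^\top$.

For a real unit vector $x$ with positive and negative parts $x_\pm$, we have $x=x_+-x_-$ and
\[
x^\top Mx=2x_+^\top Mx_++2x_-^\top Mx_--(x_++x_-)^\top M(x_++x_-).
\]
So both limits hold uniformly over real unit vectors. The real and imaginary parts of $M$ are real symmetric matrices, and~\eqref{eq:hessian} follows.

\paragraph{Step 5: a concentrated bilinear form.}
Let $\rho_n=|\phi_n|^2$, which exceeds $1/3$ for large $n$. By~\eqref{eq:approx}, $|F(X)|^2-\rho_n\to0$ in probability. Put $c=\bar Fa$. By~\eqref{eq:bessel} and~\eqref{eq:hessian}, at $y=X$,
\begin{equation}\label{eq:c}
\|a-Fc/\rho_n\|_2\to0\quad\text{and}\quad\|\bar c+c\|_2\to0\qquad\text{in probability.}
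\end{equation}
Let $c^{(k)}$ be the same vector after deleting observation $k$. That is,
\[
c^{(k)}_j=\overline{F_{\{k\}}}\,(F_{\{j,k\}}-F_{\{k\}})=(\bar F+\bar a_k)(a_j+H_{kj})\quad(j\ne k),\qquad c^{(k)}_k=0 .
\]
This vector does not depend on $y_k$. The matrix $D$ with entries $D_{kj}=c_j^{(k)}-c_j$ is
\[
D=\bar FH+\bar aa^\top+\diag(\bar a)H-\diag(|a_k|^2+c_k).
\]
By~\eqref{eq:bessel}, $\|D\|_{\rm HS}$ is bounded by an absolute constant. The last two terms of $D$ have operator norm $O(\|a\|_\infty)$. For the first two,
\[
F(\bar FH+\bar aa^\top)=\bar F(FH-aa^\top)+2\RE(\bar Fa)\,a^\top .
\]
Since $|F(X)|$ is bounded away from zero with probability tending to one, \eqref{eq:hessian} gives $\|D(X)\|_{\rm op}\to0$ in probability.

Fix $u\in(0,1)$. Let $\widetilde X$ be an independent copy of $X$, and let $\epsilon_j$ be independent Bernoulli$(u)$ variables. Define $X'_j=X_j$ if $\epsilon_j=1$, and $X'_j=\widetilde X_j$ otherwise. Then $X'$ has the law of $X$. A prime will denote evaluation at $X'$, and unprimed quantities are evaluated at $X$. Put
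\[
\xi_j=\frac{\epsilon_j-u}{u(1-u)},\qquad Z=\sum_j\xi_jc_jc'_j,\qquad Z^{(k)}=\sum_j\xi_jc^{(k)}_j(c^{(k)}_j)' .
\]
The variable $Z^{(k)}$ does not depend on the triple $(X_k,\widetilde X_k,\epsilon_k)$, and
\[
Z^{(k)}-Z=\sum_j\xi_j\bigl(D_{kj}c_j'+c_jD'_{kj}+D_{kj}D'_{kj}\bigr).
\]
Each row of $D$ has Euclidean norm at most $\|D\|_{\rm op}$. Therefore
\[
\Bigl(\sum_k|Z^{(k)}-Z|^2\Bigr)^{1/2}\le\frac{\|D\|_{\rm op}\|c'\|_2+\|D'\|_{\rm op}\|c\|_2+\|D\|_{\rm op}\|D'\|_{\rm HS}}{\min\{u,1-u\}} .
\]
The right side is bounded and tends to zero in probability. The Efron--Stein inequality over the triples gives
\begin{equation}\label{eq:Z}
\Var Z\to0 .
\end{equation}

\paragraph{Step 6: the functional equation.}
Consider the polynomials $p_+(u)=\E[FF']$ and $p_-(u)=\E[F\overline{F'}]$. Differentiating the Bernoulli weights gives
\[
\frac{dp_+}{du}=\sum_j\E[\xi_jFF'] .
\]
In the $j$th term, substitute $F=F_{\{j\}}-a_j$. The law of $((X_k)_{k\ne j},X')$ given $\epsilon_j$ does not depend on $\epsilon_j$, so $\E[\xi_jF_{\{j\}}F']=0$. Next substitute $F'=F'_{\{j\}}-a'_j$. Since $\epsilon_j$ is independent of $(X,(X'_k)_{k\ne j})$, we have $\E[\xi_ja_jF'_{\{j\}}]=0$. The same argument applies to $p_-$, and so
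\begin{equation}\label{eq:derivative}
\frac{dp_+}{du}=\E\sum_j\xi_ja_ja'_j,\qquad\frac{dp_-}{du}=\E\sum_j\xi_ja_j\overline{a'_j}.
\end{equation}
Each summand is the difference of the conditional expectations given $\epsilon_j=1$ and $\epsilon_j=0$. Under either condition, both $X$ and $X'$ have law $P^n$. By Cauchy--Schwarz and~\eqref{eq:bessel}, the two derivatives are bounded by $2v$, uniformly in $u$ and $n$.

For fixed $u\in(0,1)$, insert~\eqref{eq:c} into~\eqref{eq:derivative} and then use~\eqref{eq:Z}. All the variables involved are bounded, so
\begin{align*}
\frac{dp_+}{du}&=\rho_n^{-2}\,\E[FF'Z]+o(1)=\rho_n^{-2}(\E Z)\,p_+(u)+o(1),\\
\frac{dp_-}{du}&=-\rho_n^{-2}\,\E[F\overline{F'}Z]+o(1)=-\rho_n^{-2}(\E Z)\,p_-(u)+o(1).
\end{align*}
Hence the derivative of $p_+p_-$ tends to zero at every $u\in(0,1)$. By dominated convergence,
\[
\E[F^2]\,\E|F|^2-(\E F)^2|\E F|^2=p_+(1)p_-(1)-p_+(0)p_-(0)\to0 .
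\]
By~\eqref{eq:approx}, the left side is $\phi_n^2|\phi_n|^2\{\chi_n(2t)-\chi_n(t)^2|\chi_n(t)|^2\}+o(1)$. It follows that
\[
\chi_n(2t)-\chi_n(t)^2|\chi_n(t)|^2\to0\qquad\text{for every }|t|\le t_0 .
\]
Centering $V_n$ at $m_n$ multiplies this expression by a number of modulus one. Every subsequential limit of $V_n-m_n$ therefore satisfies the hypothesis of Lemma~\ref{lem:normal}, and is normal. \qed

\section{Proof of Theorem~\ref{thm:linear}}\label{sec:proof-linear}
We denote the size of the sample by $N$ and put $Y_N=r_N\theta(\hP_N)-m_N$. By~\ref{A1}, $\hP_N\in\cP$ with probability tending to one. So~\eqref{eq:tight} implies~\ref{A2}, and $Y_N$ is tight by Theorem~\ref{thm:main}. By~\eqref{eq:tight}, we can fix $t>0$ with $\liminf_n\inf_{Q\in\cP}|\varphi_n(t;Q)|\ge1/2$.

Fix an integer $C\ge2$ and put $n=\lfloor N/C\rfloor$. Draw a vector $I$ of $n$ indices uniformly with replacement from $\{1,\ldots,N\}$, and let $S$ be the set of its entries. Let $g_I(X)$ be the conditional expectation, given $X$ and $I$, of $\exp(itr_n\hth_n)$ computed on the observations indexed by $I$. Put $G=\E_Ig_I$. By Lemma~\ref{lem:nonrandom},
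\[
G=e^{itr_n\theta(\hP_N)}\varphi_n(t;\hP_N)=\omega_N\,e^{i\lambda_NY_N}+o_{L^2}(1),
\]
where the $\omega_N$ are constants with $\liminf_N|\omega_N|\ge1/2$, and $\lambda_N=tr_n/r_N\to tC^{-a}$.

The Hoeffding component $(g_I)_U$ vanishes unless $U\subseteq S$. By Cauchy--Schwarz, $\E|G_U|^2\le\PP(U\subseteq S)\,\E|(g_I)_U|^2$. Now $\PP(U\subseteq S)$ is at most $1/C$ if $|U|\ge1$, and at most $1/C^2$ if $|U|\ge2$. Thus $G$ has variance at most $1/C$, and lies within $L^2$ distance $1/C$ of a sum $\sum_i\psi(X_i)$.

Divide by $\omega_N\lambda_N$ and take imaginary parts. The variable $\widetilde Y_N=\sin(\lambda_NY_N)/\lambda_N$ lies within $L^2$ distance $2C^{a-1}/t+o(1)$ of such a sum, and has standard deviation at most $2C^{a-1/2}/t+o(1)$. Also $|\widetilde Y_N-Y_N|\le\lambda_N^2|Y_N|^3/6$. Let $N\to\infty$ and then $C\to\infty$. Since $Y_N$ is tight and $0<a<1$, a diagonal argument gives the linear representation, with $m_N/N$ absorbed into $\psi_N$. If $a<1/2$, the same argument shows that $Y_N$ is within $o_P(1)$ of a constant. Because zero is a median of $Y_N$, we get $Y_N=o_P(1)$. \qed

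\section{Proof of Theorem~\ref{thm:local}}\label{sec:proof-local}
Suppose that $\sup_{Q\in\cN_n(\varepsilon)}d(J_n(Q),J_n(P))\to0$ along a subsequence, to which we restrict. We show that $T$ is normal. Let $\chi$ be its characteristic function. Fix $t\in\R$ and $\eta\in(0,1)$, put $F_n=e^{itT_n}$, and write $\|\cdot\|$ for the $L^2$ norm under $P$.

\paragraph{Step 1: approximation by likelihood ratios.}
Trigonometric polynomials in finitely many coordinates are dense in $L^2$ of any law on $\R^{\mathbb N}$. By~\ref{A3} and weak convergence, some such polynomial $G_n$ in the $L_n^{(k)}$ has $\limsup_n\|F_n-G_n\|\le\eta$.

Each term of $G_n$ is a multiple of $e^{iL_n}$ for a tight linear statistic $L_n=\sum_if_n(X_i)-b_n$. Put $\lambda_n(s)=Pe^{isf_n}$. By tightness, $|\lambda_n(2^{-j})|^n\ge1/2$ for some $j$ and all $n$. The inequality $1-\cos2x\le4(1-\cos x)$, applied $j$ times, gives $n\{1-|\lambda_n(1)|^2\}=O(1)$. So for large $n$ we can write $e^{if_n}=\lambda_n(1)(1+h)$, where $h$ is complex valued with $Ph=0$, $|h|\le3$ and $nP|h|^2=O(1)$.

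Collect the real and imaginary parts of these finitely many functions in $h_n:\mathcal X\to\R^k$, and put
\[
\cE_n(z)=\prod_{i=1}^n\{1+z^\top h_n(X_i)\},\qquad z\in\C^k .
\]
Then $G_n$ is a linear combination, with bounded coefficients, of $\cE_n(z)$ for finitely many fixed $z$. Along a further subsequence, $\Sigma_n=nP[h_nh_n^\top]$ converges to some $\Sigma$. Hence
\begin{equation}\label{eq:expvec}
\E[\cE_n(z)\cE_n(z')]=(1+z^\top\Sigma_nz'/n)^n\to\exp(z^\top\Sigma z').
\end{equation}

\paragraph{Step 2: identifying $F_n$.}
Let $\Psi_n(z)=\E[F_n\cE_n(z)]$. For $x$ in a sufficiently small fixed real cube $[0,\delta_0]^k$, the law $Q=(1+x^\top h_n)P$ belongs to $\cN_n(\varepsilon)$. Therefore $|\Psi_n(x)|=|\varphi_n(t;Q)|=|\Psi_n(0)|+o(1)$. By Lemma~\ref{lem:entire}, along a further subsequence, $\Psi_n(z)\to ce^{i\beta^\top z}$ with $c=\chi(t)$ and $\beta\in\R^k$. We take $\beta=0$ if $c=0$.

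For real $x$, Cauchy--Schwarz gives $|x^\top\nabla\Psi_n(0)|^2\le x^\top\Sigma_nx$. So $\beta$ is orthogonal to the kernel of $\Sigma$, and $\beta=\Sigma b$ for some $b\in\R^k$. Put $H_n=c\,\cE_n(ib)$. By~\eqref{eq:expvec}, $\E[(F_n-H_n)\cE_n(z)]\to0$ for every $z\in\C^k$. The conjugate of $G_n-H_n$ is a bounded combination of finitely many $\cE_n(z)$, so
\[
\|F_n-H_n\|^2=\E\bigl[(F_n-H_n)\overline{(F_n-G_n)}\bigr]+o(1).
\]
It follows that $\limsup_n\|F_n-H_n\|\le\eta$.

With $s=b^\top\Sigma b$, \eqref{eq:expvec} gives $\E[H_n^2]\to c^2e^{-s}$ and $\E|H_n|^2\to|c|^2e^{s}$. The product of these two limits is $c^2|c|^2$. On the other hand, $\E[F_n^2]\to\chi(2t)$ and $\E|F_n|^2=1$. Hence $|\chi(2t)-\chi(t)^2|\chi(t)|^2|$ is at most an absolute constant times $\eta$. As $\eta$ and $t$ are arbitrary, $T$ is normal by Lemma~\ref{lem:normal}.

\paragraph{Step 3: the lower bounds.}
If $T$ is not normal, we conclude that there are $\delta>0$ and $Q_n\in\cN_n(\varepsilon)$ with $d(J_n(Q_n),J_n(P))\ge3\delta$ for all large $n$. The density of $Q_n^n$ with respect to $P^n$ has second moment at most $e^{\varepsilon^2}$. So $Q_n^n$ is contiguous to $P^n$, and their total variation distance is at most $\frac12(e^{\varepsilon^2}-1)^{1/2}\le\varepsilon$. No $\hJ_n$ is within $\delta$ of both $J_n(Q_n)$ and $J_n(P)$. Its two error probabilities therefore sum to at least $1-\varepsilon$. If $\hJ_n$ is consistent at $P$, then by contiguity it is within $\delta$ of $J_n(P)$ with $Q_n^n$-probability tending to one. \qed

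\section{Proof of Theorem~\ref{thm:uniform}}\label{sec:proof-uniform}
The hypotheses imply~\eqref{eq:tight}. Choose $m=m(n)\to\infty$ so slowly that $m/n\to0$ and $r_m/r_n\to0$. Split the sample into $\lfloor n/m\rfloor$ batches of size $m$, with estimates $\hth_{m,b}$. Let $\hJ_n$ be the empirical law of the values $r_m(\hth_{m,b}-\hth_n)$. Replacing $\hth_n$ by $\theta(Q)$ shifts these values by $o_P(1)$, uniformly in $Q$. After this replacement they are i.i.d.\ from $J_m(Q)$, so by~\eqref{eq:tight} their empirical law is uniformly close to $J_m(Q)$. Since $J_m(Q)$ and $J_n(Q)$ are both uniformly close to $J(Q)$, \eqref{eq:estimable} holds. By Theorem~\ref{thm:main}, $J(P)$ is normal.

It remains to find its mean. Let $\varphi(t;Q)$ be the characteristic function of $J(Q)$. By tightness, there is $t_0>0$ with $|\varphi(t;Q)|\ge1/2$ for all $Q\in\cP$ and $|t|\le t_0$. Fix such a $t$.

Suppose first that $Q$ has finite support, and that $\cP$ contains a neighborhood of $Q$ among the laws on that support. We show that $\varphi(t;Q)$ is real. This is clear if $Q$ is a point mass. Otherwise, let the coordinates of $h$ be an orthonormal basis of the centered functions in $L^2(Q)$, and put $Q_{n,x}=(1+x^\top h/\sqrt n)Q$. The density of $Q_{n,x}^n$ with respect to $Q^n$ has second moment at most $e^{\|x\|^2}$. By~\eqref{eq:cf} and Cauchy--Schwarz, $\varphi_n(t;Q_{n,x})\to\varphi(t;Q)$ locally uniformly in $x$.

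Apply Lemma~\ref{lem:entire} with $W_{nj}=h(X_j)/\sqrt n$ and $g_n=\exp[itr_n\{\hth_n-\theta(Q)\}]$. For real $x$, the function in the lemma is
\[
f_n(x)=\exp\bigl[itr_n\{\theta(Q_{n,x})-\theta(Q)\}\bigr]\,\varphi_n(t;Q_{n,x}).
\]
Along a subsequence, the first factor therefore converges locally uniformly to $e^{i\beta^\top x}$, for some real $\beta$. The empirical measure of a sample from $Q$ is $Q_{n,x}$ with $x=n^{-1/2}\sum_jh(X_j)$, and this vector is asymptotically standard normal. Hence $\varphi(t;Q)=e^{-\|\beta\|^2/2}$, which is real.

By~\eqref{eq:full}, this conclusion applies to $Q=\hP_N$ with probability tending to one. Now fix $m$. We have $\theta(\hP_N)\to\theta(P)$ in probability, so the law of large numbers for bounded $V$-statistics gives $\varphi_m(t;\hP_N)\to\varphi_m(t;P)$ in probability as $N\to\infty$. Since $\varphi_m(t;\cdot)\to\varphi(t;\cdot)$ uniformly on $\cP$, it follows that $\varphi(t;\hP_N)\to\varphi(t;P)$ in probability. Thus $\varphi(t;P)$ is real for all $|t|\le t_0$, and the normal law $J(P)$ has mean zero.

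Finally, consider those $P$ with $\sigma(P)\ge\sigma_0$. Uniformly over them, each batch estimate falls strictly above $\theta(P)$ with probability tending to $1/2$, and likewise strictly below. The batches are independent, so the miscoverage of the \hulc\ tends uniformly to $\E[2^{1-B^*}]=\alpha$. \qed
\end{document}
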